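\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\def\ints{{\mathbb Z}}
\def\proj{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\mc#1{\mathcal{#1}}
\def\mf#1{\mathfrak{#1}}
\def\ol#1{\overline{#1}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AGL}{AGL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{prob}[equation]{Problem}
\newtheorem{question}[equation]{Question}

\begin{document}

\title[The local lifting problem for $A_4$ over a given ring]{The local lifting problem for $A_4$ over a given ring, and for larger affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

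\begin{abstract}
Let $k$ be algebraically closed of characteristic $2$. For each $A_4$-extension of $k[[s]]$, we determine all complete discrete valuation rings over which it lifts. Such a ring works for every $A_4$-extension if and only if its absolute ramification index is at least $3$, and only the weakly ramified extensions lift over $W(k)/4$. We also solve the local lifting problem for $A_4\times\ints/2$ and $\AGL_1(8)$, and for every $r\geq 2$ we find the ramification breaks for which all local $\AGL_1(2^r)$-extensions lift.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$. A \emph{local $G$-extension} $k[[z]]/k[[s]]$ is given by a faithful $k$-linear action of a finite group $G$ on the ring $k[[z]]$, with ring of invariants $k[[s]]$. We study the following problem.

\begin{prob}[The local lifting problem over a given ring]
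Let $R$ be a complete discrete valuation ring (DVR) of characteristic zero with residue field $k$. Which local $G$-extensions \emph{lift over $R$}, in the sense that the action is the reduction of an action on $R[[Z]]$ by $R$-automorphisms?
\end{prob}

An extension \emph{lifts to characteristic zero} if it lifts over some $R$, and $G$ is a \emph{local Oort group} if this always happens. Examples are cyclic groups (\cite{OW}, \cite{Pop}), the Klein four group (\cite{Pa1}), $D_4$ (\cite{We}), and $D_p$ (\cite{BW}). A recent preprint of Hayashi (\cite{Ha}) treats $D_{p^n}$ for odd $p$. Obus proved in \cite{Ob} that $A_4$ is a local Oort group for $p=2$, a result that had been announced by Bouw and was also obtained by Pop. His proof does not control $R$, and he asks in \cite[Question 5.4]{Ob} whether one ring works for all local $A_4$-extensions. We find all the rings that work, for each extension separately.

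From now on $p=2$. The \emph{breaks} of a local $G$-extension are the upper ramification jumps for the action of the Sylow $2$-subgroup of $G$. A local $A_4$-extension has a single break $\nu$, which can be any positive integer prime to $6$. Put
$$e_\nu=\begin{cases}1&\text{if }\nu=1,\\ 2&\text{if }\nu\equiv\pm5\pmod{12},\\ 3&\text{if }\nu\equiv\pm1\pmod{12}\text{ and }\nu>1.\end{cases}$$

\begin{theorem}\label{Tmain}
Let $R$ have maximal ideal $\mf m$ and absolute ramification index $e$. For a local $A_4$-extension with break $\nu$, the following are equivalent.
\begin{enumerate}
\item The extension lifts over $R$.
\item The $A_4$-action lifts to $(R/2\mf m)[[Z]]$.
\item $e\geq e_\nu$.
\end{enumerate}
In particular, all local $A_4$-extensions lift over $R$ if and only if $e\geq3$.
\end{theorem}

Thus $W(k)[\sqrt[3]{2}]$ answers the question of Obus, and no extension of $W(k)$ of smaller degree does. The lifts are given by closed formulas. The weakly ramified case $\nu=1$ was already understood (see \cite{CM} and \cite[Proposition 5.1]{Ob}).

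Our method also applies to larger groups. Recall that $A_4$ is the case $q=4$ of the affine group $\AGL_1(q)=\FF_q\rtimes\FF_q^\times$.

\begin{theorem}\label{Teight}
Suppose that the Sylow $2$-subgroup of $G$ is $(\ints/2)^3$. A local $G$-extension with smallest break $\nu$ lifts to characteristic zero if and only if one of the following holds.
\begin{enumerate}
\item $G\cong(\ints/2)^3$ and $\nu\equiv3\pmod 4$.
\item $G\cong A_4\times\ints/2$ and $\nu\equiv3\pmod4$.
\item $G\cong\AGL_1(8)$ and $\nu\equiv3$, $19$, or $27\pmod{28}$.
\end{enumerate}
\end{theorem}

The group $(\ints/2)^3$ was settled by Pagot (\cite{Pa3}), after partial results of Matignon (\cite{Ma}) and Yang (\cite{Ya}). We recover that case along the way; the new cases are (2) and (3). For larger affine groups, the theorem of Obus persists only for the smallest admissible break.

\begin{theorem}\label{Taffine}
Let $q\geq4$ be a power of $2$, and let $\nu$ be the break of some local $\AGL_1(q)$-extension. All local $\AGL_1(q)$-extensions with break $\nu$ lift to characteristic zero if and only if $q=4$, or $q=8$ and $\nu\equiv3,19,27\pmod{28}$, or $q\geq16$ and $\nu=q/2-1$.
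\end{theorem}

As in \cite{GM}, \cite{Pa1}, and \cite{Ob}, we build lifts from Kummer extensions with prescribed common branch points. The main point is to write each Kummer generator as a norm $E(y)E(-y)$, where $y^2$ is the inverse of the coordinate on the disc. Good reduction then becomes a linear condition on $yE'/E$ modulo $2\mf m$. (Logarithmic derivatives enter the subject in a different way through Hurwitz trees; see \cite{Pa2}, \cite{BW}.) For $A_4$, we can satisfy this condition once $2$ is a product of $e_\nu$ nonunits. The converse comes from an identity for two commuting involutions of a power series ring. For Theorem \ref{Teight}, we also use the technique of \cite{Pop} and \cite{Ob} of lowering the breaks by a deformation in characteristic $2$.

The \emph{local-global principle} (\cite[Theorem 3.1]{Ob2}, see also \cite{GM}) says that a faithful action of a finite group on a smooth projective connected $k$-curve lifts over $R$ if and only if the action of each stabilizer on the corresponding complete local ring does. It gives the following consequence.

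\begin{corollary}
Let $\Gamma\in\{A_4,A_5\}$ act faithfully on a smooth projective connected $k$-curve $C$. Then $(C,\Gamma)$ lifts over $R$ if and only if $e\geq e_\nu$ whenever a point has stabilizer $A_4$ and break $\nu$, and $e\geq2$ whenever a point has stabilizer $(\ints/2)^2$ and smallest break greater than $1$. In particular, $(C,\Gamma)$ lifts over $W(k)[\sqrt[3]{2}]$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Tmain} and Corollary \ref{CKlein}. The remaining stabilizers are cyclic of order $1$, $2$, $3$, or $5$, and their actions lift over $W(k)$ by Remark \ref{Rcyclic}.
\end{proof}

\subsection{Conventions/Notation}
We keep $k$, $R$, $\mf m$, and $e$ as above, and let $v$ be the valuation of $R$ with $v(2)=1$. Roots of unity of odd order in $k$ are identified with their lifts to $R$. For an element of $k$ or $k[y]$, square brackets denote the coefficientwise Teichm\"uller lift. A bar denotes reduction modulo the maximal ideal. A polynomial is \emph{odd} (resp.\ \emph{even}) if all its exponents are, and $E^-$ is the odd part of a polynomial $E$.

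We always have $G=P\rtimes\langle\rho\rangle$, where $P$ is an elementary abelian $2$-group and $\rho$ has odd order $m$. We let $\rho$ act on $P^\vee=\Hom(P,\FF_2)$ by $(\rho\chi)(g)=\chi(\rho^{-1}g\rho)$.

\section{$G$-extensions}

\subsection{$G$-extensions in characteristic $2$}\label{Schar2}
Let $k[[z]]/k[[s]]$ be a local $G$-extension. We may write $k[[z]]^P=k[[t]]$ with $t^m=s$. Put $x=t^{-1}$, and define the primitive $m$th root of unity $\zeta$ by $\rho(x)=\zeta^2x$. By Artin-Schreier theory, each $\chi\in P^\vee$ is the character of an equation $u^2+u=a_\chi$ for a unique odd polynomial $a_\chi\in k[x]$. Let $w_\chi\in k[y]$ be the odd polynomial with $w_\chi(y)^2=a_\chi(y^2)$. Then
\begin{equation}\label{Ew}
w_{\chi+\psi}=w_\chi+w_\psi,\qquad w_{\rho\chi}(y)=w_\chi(\zeta y).
\end{equation}
Conversely, every injective map $\chi\mapsto w_\chi$ to odd polynomials that satisfies \eqref{Ew} comes from a local $G$-extension.

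Put $\nu_\chi=\deg w_\chi$ for $\chi\neq0$, and $\nu_0=-1$. The $\nu_\chi$ with $\chi\ne0$ are the breaks, and by the conductor-discriminant formula the discriminant of $k[[z]]/k[[t]]$ has order $\sum_\chi(\nu_\chi+1)$. If $G=A_4$, then $\chi+\rho\chi+\rho^2\chi=0$, so all exponents in $w_\chi$ are prime to $6$.

The equations $u^2+u=a_\chi$ also define a $P$-cover $Y\to\proj^1_t$ of smooth projective curves, branched only at $t=0$, and $G$ acts on $Y$. This is the \emph{Harbater-Katz-Gabber (HKG) curve} of the extension. By the local-global principle, $(Y,G)$ lifts over $R$ if and only if $k[[z]]/k[[s]]$ does.

\subsection{The different criterion}
We use the criterion of Kato and Green-Matignon (\cite[I, 3.4]{GM}) in the following form.

\begin{lemma}\label{Ldiff}
Let $\mc O$ be a complete DVR of any characteristic, with uniformizer $\pi$ and residue field $k$, and let $T$ reduce to $t$. Let $N/\Frac(\mc O[[T]])$ be an extension of degree at most $|P|$ that is Galois over $\Frac(\mc O[[T^m]])$. Suppose that the residue field of $N$ at some prime above $(\pi)$ contains $k((z))$. Let $B$ be the integral closure of $\mc O[[T]]$ in $N$, and let $d$ be the degree of the discriminant of $B[1/\pi]$ over $\mc O[[T]][1/\pi]$. Then $d\geq\sum_\chi(\nu_\chi+1)$. If equality holds, then $B\cong\mc O[[Z]]$, and $B/\mc O[[T^m]]$ is a $G$-extension reducing to $k[[z]]/k[[s]]$.
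\end{lemma}

\begin{proof}
Comparing degrees shows that $\pi B$ is prime with residue field $k((z))$, so reduction identifies the Galois group of $N$ over $\Frac(\mc O[[T^m]])$ with $G$. Being normal of dimension $2$, the ring $B$ is free over $\mc O[[T]]$. Thus $B/\pi B$ is a $k[[t]]$-order in $k[[z]]$, and its discriminant has order $d$ by Weierstrass preparation. Hence $d=\sum_\chi(\nu_\chi+1)+2\dim_k\big(k[[z]]/(B/\pi B)\big)$, and the lemma follows.
\end{proof}

\section{Deformations in characteristic $2$}\label{Sdef}

This section is needed only for Theorem \ref{Teight}. The first statement is a form of the principle used by Pop in \cite{Pop}, and the second extends \cite[Proposition 3.2]{Ob}.

\begin{lemma}\label{Lclosed}
Let $\mc Y$ be a smooth projective curve of genus at least $2$ with $G$-action, over a complete DVR of characteristic $2$ with residue field $k$. If the geometric generic fiber lifts to characteristic zero with its action, then so does the special fiber.
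\end{lemma}

\begin{proof}
Tricanonically embedded smooth curves of the given genus with $G$-action are parameterized by a scheme $\mc H$ of finite type over $\ints$. Choose such an embedding of $\mc Y$. The point of $\mc H$ given by the generic fiber lies in the closure of $\mc H_{\mathbb Q}$, hence so does the $k$-point given by the special fiber. By flat base change, this $k$-point lies in the closure of the generic fiber of $\mc H_{W(k)}$. So it extends to a point with values in a DVR that is a finite extension of $W(k)$.
\end{proof}

\begin{prop}\label{Psplit}
Let $Q\subsetneq P^\vee$ be a $\rho$-stable subspace and let $l>0$ be even. Assume that $\nu_\chi-lm\geq\nu_\psi$ for all $\chi\notin Q$ and $\psi\in Q$. Then the HKG curve $Y$ is the special fiber of a smooth projective curve with $G$-action over a finite extension $\mc O$ of $k[[\varpi]]$, whose geometric generic fiber is a $P$-cover of $\proj^1_t$ with the following ramification and no other. (Break $-1$ means unramified.)
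\begin{enumerate}
\item At $t=0$, the character $\chi$ has break $\nu_\chi$ if $\chi\in Q$, and $\nu_\chi-lm$ otherwise.
\item At each of the $m$ points with $t^m=\varpi$, it has break $-1$ if $\chi\in Q$, and $l-1$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a $\rho$-stable complement $Q'$ of $Q$. Define an additive, $\rho$-equivariant map $\chi\mapsto\tilde a_\chi$ by $\tilde a_\chi=a_\chi$ on $Q$ and $\tilde a_\chi=a_\chi(1-\varpi x^m)^{-l}$ on $Q'$. Let $\mc Y$ be the normalization of $\proj^1_{\mc O}$ in the compositum of the extensions $u^2+u=\tilde a_\chi$, where $\mc O$ is so large that the generic fiber of $\mc Y$ is smooth.

The pole orders of $\tilde a_\chi$ show that the breaks are at most those listed; in (2), note that a break is odd and $l$ is even. So the conductor of $\chi$ has total degree at most $\nu_\chi+1$. By Lemma \ref{Ldiff}, all these bounds are equalities, and $\mc Y$ is smooth above the point $t=0$ of the special fiber. Above the rest of the special fiber, $\mc Y$ is \'etale over $\proj^1_{\mc O}$.
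\end{proof}

\section{The equations of a lift}

Let $\mf n=\mf m/2\mf m$. This is a nilpotent ring without identity. It is killed by $2$, so it is a $k$-algebra. For $w\in k[y]$, write $2w$ for the class of $2[w]$ in $\mf n[y]$. The map $w\mapsto2w$ is injective and $k$-linear, and its image is killed by $\mf m$. For $E$ in the multiplicative group $1+y\mf n[y]$, put
$$L(E)=yE'/E\in\mf n[y].$$
For $E\in1+y\mf m[y]$, we define $L(E)$ through the image of $E$ in this group. Equalities involving $L$ or $2w$ always take place in $\mf n[y]$.

\begin{lemma}\label{LL}
Let $E,F\in1+y\mf n[y]$, and let $w\in k[y]$ be odd.
\begin{enumerate}
\item $L(E)=E^-/E$, $L(EF)=L(E)+L(F)$, and $L(E+2w)=L(E)+2w$.
\item $L(E)=2w$ if and only if $E^-=2w$. If $\nu$ is odd and $E$, $w$ have degree at most $\nu+1$, it suffices for this that $L(E)$ and $2w$ agree in odd degrees up to $\nu$.
\end{enumerate}
\end{lemma}

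\begin{proof}
For (1), note that $yE'=E^-$ and $E+2w=E(1+2w)$. For (2), we have $L(E)-2w=(E^--2w)/E$. If this is nonzero, its lowest term is that of the odd polynomial $E^--2w$.
\end{proof}

Fix a local $G$-extension, with notation as in \S\ref{Schar2}.

\begin{definition}
A \emph{lifting datum} over $R$ is a family of polynomials $E_g\in1+y\mf m[y]$, indexed by $g\in P\setminus\{1\}$, such that for all $g$ and all $\chi\in P^\vee$,
\begin{enumerate}
\item[(a)] $E_{\rho g\rho^{-1}}(y)=E_g(\zeta y)$,
\item[(b)] $E_\chi:=\prod_{\chi(g)=1}E_g$ has degree at most $\nu_\chi+1$,
\item[(c)] $L(E_\chi)=2w_\chi$.
\end{enumerate}
\end{definition}

Both sides of (c) are additive in $\chi$ and, given (a), equivariant. So it suffices to check (c) on generators of the $\FF_2[\rho]$-module $P^\vee$.

\begin{prop}\label{Pcrit}
If there is a lifting datum over $R$, then the extension lifts over $R$. Conversely, suppose that the extension lifts to characteristic zero. Then there is a lifting datum over some $R$, and there are integers $n_g\geq\deg E_g$, constant on $\rho$-orbits, with $\sum_{\chi(g)=1}n_g=\nu_\chi+1$ for all $\chi$.
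\end{prop}

\begin{proof}
Put $X=T^{-1}$ and $\mc K=\Frac(R[[T]])$, and let $\rho$ act by $X\mapsto\zeta^2X$. Given a lifting datum, define $\Phi_\chi\in R[X]$ by
$$\Phi_\chi(y^2)=E_\chi(y)E_\chi(-y).$$
Then $\chi\mapsto\Phi_\chi$ is a homomorphism $P^\vee\to\mc K^\times/(\mc K^\times)^2$, and $\rho(\Phi_\chi)=\Phi_{\rho\chi}$. So the field $N$ generated over $\mc K$ by all $\sqrt{\Phi_\chi}$ has degree at most $|P|$ and is Galois over $\Frac(R[[T^m]])$. By (c) and Lemma \ref{LL}, we can write $E_\chi=U(y^2)+2yV(y^2)$ with $\ol U=1$ and $y\ol V(y^2)=w_\chi$. Then $\Phi_\chi=U^2-4XV^2$, and the substitution $\sqrt{\Phi_\chi}=U(1+2\Theta)$ gives
\begin{equation}\label{EAS}
\Theta^2+\Theta=-XV^2/U^2.
\end{equation}
The right side reduces to $x\ol V(x)^2=a_\chi$, so Lemma \ref{Ldiff} applies to $N$. After inverting $2$, the conductor of $\mc K(\sqrt{\Phi_\chi})$ divides $T^{\nu_\chi+1}\Phi_\chi$, which by (b) is a monic polynomial in $T$ of degree $\nu_\chi+1$. (Here we use that $\nu_\chi+1$ is even.) Thus $d\leq\sum_\chi(\nu_\chi+1)$, and we obtain a lift over $R$.

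Conversely, let $\mc Y/R$ be a lift of the HKG curve. Then $\mc Y/P\cong\proj^1_R$. Since $m$ is odd, it has a coordinate $T$ lifting $t$ with $\rho(X)=\zeta^2X$. For $\chi\ne0$, the curve $\mc Y/\ker\chi$ is a smooth lift of $Y/\ker\chi$, which has genus $(\nu_\chi-1)/2$. So its generic fiber has $\nu_\chi+1$ branch points over $\proj^1$, all specializing to $t=0$.

Enlarge $R$, and for each branch point of the generic fiber of $\mc Y\to\proj^1_R$ choose $\beta\in\mf m$ such that the point is $T=\beta^2$. Its inertia group is cyclic, hence of order $2$. Let $B_g$ be the set of those $\beta$ for which it is $\langle g\rangle$. As $\langle\rho\rangle$ acts freely on the nonzero branch points, we can arrange that $B_{\rho g\rho^{-1}}=\zeta B_g$. Put $n_g=|B_g|$ and $E_g=\prod_{\beta\in B_g}(1-\beta y)$. Only (c) remains to be checked.

After enlarging $R$ again, $\sqrt{\Phi_\chi}$ generates the function field of $\mc Y/\ker\chi$. Write $E_\chi=U(y^2)+cyV_0(y^2)$ with $c\in\mf m$ and $\ol{V_0}\ne0$. If $v(c)<1$, then substituting $\sqrt{\Phi_\chi}=U(1+c\Theta)$ and reducing gives $\theta^2=x\ol{V_0}^2$. This is impossible, since $Y\to\proj^1_t$ is separable. So $cV_0=2V$ with $V\in R[X]$, and \eqref{EAS} holds. The reduction of \eqref{EAS} is \'etale, so it defines $Y/\ker\chi$. By uniqueness of the odd representative, $x\ol V^2=a_\chi$. This says that $E_\chi^-=2w_\chi$.
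\end{proof}

\begin{remark}\label{Rcyclic}
If $|P|=2$ and $\chi\neq0$, then $1+2[w_\chi]$ is a lifting datum. This gives the well-known fact that extensions with $|P|\leq2$ lift over $W(k)$.
\end{remark}

\section{Proof of Theorem \ref{Tmain}}

\subsection{Construction of lifts}\label{Sconstr}

\begin{lemma}\label{Lperturb}
Let $2=\gamma\eta$ with $\gamma,\eta\in\mf m$. Let $K\in1+y\mf m[y]$ have odd part $\eta D$, where $D\in R[y]$ and $\ol D=y^j$. If $B\in yR[y]$ is even and $c\in k[y]$ is odd, then
$$L(K+\gamma B+2[c])=L(K)+2(y^j\ol B+c).$$
\end{lemma}

\begin{proof}
By Lemma \ref{LL}(1) we may assume that $c=0$, and then
$$L(K+\gamma B)-L(K)=\frac{\eta D}{K+\gamma B}-\frac{\eta D}{K}=\frac{-2DB}{K(K+\gamma B)}=2y^j\ol B.\qedhere$$
\end{proof}

In particular, let $j>0$ be odd and let $w\in k[y]$ be an odd polynomial. Write $w=c+y^jb$, where $c$ is odd of degree at most $j$ and $b\in yk[y]$ is even. Then $F_{j,w}:=1+\eta y^j+\gamma[b]+2[c]$ satisfies
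\begin{equation}\label{EF}
L(F_{j,w})=L(1+\eta y^j)+2w,\qquad\deg F_{j,w}\leq\max(j,\deg w-j).
\end{equation}

Let $G=A_4$, with involutions $g_i=\rho^ig_0\rho^{-i}$. Let $\chi$ be the character with kernel $\langle g_0\rangle$, and put $w=w_\chi$ and $n=(\nu+1)/2$. Let $\Pi$ be the operator on $\mf n[y]$ that deletes all terms of degree divisible by $3$. Then $L(E(\zeta y)E(\zeta^2y))=\Pi L(E)$. So for $E\in1+y\mf m[y]$, the polynomials $E_{g_i}=E(\zeta^iy)$ form a lifting datum if and only if
\begin{equation}\label{EA4}
\deg E\leq n\qquad\text{and}\qquad\Pi L(E)=2w.
\end{equation}

\begin{prop}\label{Pexist}
If $e\geq e_\nu$, then \eqref{EA4} has a solution over $R$.
\end{prop}

\begin{proof}
If $\nu=1$, take $E=1+2[w]$.

If $\nu\equiv\pm5\pmod{12}$, then $n\equiv3$ or $4\pmod6$. Choose $j\in\{n-1,n\}$ with $j\equiv3\pmod6$, and write $2=\gamma\eta$ with $\gamma,\eta\in\mf m$. Since $\nu-j\leq n$ and $\Pi L(1+\eta y^j)=0$, we can take $E=F_{j,w}$.

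In the remaining case, $\nu=12r\pm1$ with $r\geq1$, and both $6r$ and $\nu-6r$ are at most $n$. Write $2=\gamma\delta\eta$ with $\gamma,\delta,\eta\in\mf m$, and put $j=6r-3$. Decompose
$$w=c+y^jb+y^{j+6r}b_0,$$
where $c$ is odd of degree at most $j$, and $b,b_0\in yk[y]$ are even with $\deg b\leq6r$. Take
$$E=1+\delta y^{6r}+\eta y^j+\gamma[b_0]+\gamma\eta\,y^j[b_0]+\gamma\delta[b]+2[c].$$
As $\deg(y^jb_0)=\nu-6r$, we have $\deg E\leq n$. Moreover,
$$E=K+\gamma\delta\,([b]-y^{6r}[b_0])+2[c],\qquad\text{where }K=(1+\delta y^{6r}+\eta y^j)(1+\gamma[b_0]).$$
The odd part of $K$ is $\eta y^j(1+\gamma[b_0])$. So Lemma \ref{Lperturb}, with $\gamma\delta$ in place of $\gamma$, gives $L(E)=L(K)+2w$. The first factor of $K$ is a polynomial in $y^3$ and the second is even, so $\Pi L(K)=0$.
\end{proof}

For $\nu=1$ and $\nu=5$, the resulting Kummer equations are essentially those of \cite[Propositions 5.1 and 5.2]{Ob}.

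\subsection{The obstruction}

\begin{prop}\label{Pobs}
Let $A$ be a complete noetherian local ring with maximal ideal $\mf a$ and residue field $k$. Suppose that $G\in\{(\ints/2)^2,A_4\}$ acts on $A[[Z]]$ by $A$-automorphisms, lifting a local $G$-extension with smallest break $\nu>1$. Then $2\in\mf a^2$. If $G=A_4$ and $\nu\equiv\pm1\pmod{12}$, then $2\in\mf a^3$.
\end{prop}

\begin{proof}
Let $\sigma,\tau\in G$ be distinct involutions, and write $\sigma(Z)=Z+f$ and $\tau(Z)=Z+g$, with $f=\sum f_iZ^i$ and $g=\sum g_iZ^i$. Then $f,g\in(\mf a,Z^{\nu+1})$. The series $f$, $g$, and $g-f$ have nonzero reductions, so they are not zero divisors. Let $f^{[i]}$ be the $i$th divided derivative of $f$, so that $f(Z+h)=\sum_if^{[i]}h^i$ for $h\in(\mf a,Z)$.

The relation $\sigma^2=1$ reads $f+f(Z+f)=0$. Dividing by $f$ gives
$$f^{[1]}=-2-\sum_{i\geq2}f^{[i]}f^{i-1},$$
and likewise for $g$. The relation $\sigma\tau=\tau\sigma$ reads $\sum_{i\geq1}f^{[i]}g^i=\sum_{i\geq1}g^{[i]}f^i$. Substituting for $f^{[1]}$ and $g^{[1]}$ and dividing by $g-f$, we get
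\begin{equation}\label{Etwo}
2=\sum_{i\geq2}\frac{g^{i-1}-f^{i-1}}{g-f}\,\big(f^{[i]}g+fg^{[i]}\big).
\end{equation}
Each term with $i\geq3$ lies in $I=(\mf a,Z^{\nu+1})^2(\mf a,Z^{\nu-2})$. Since $\nu\geq3$, taking constant terms yields
\begin{equation}\label{Econst}
2\equiv f_2g_0+f_0g_2\pmod{\mf a^3}.
\end{equation}
In particular, $2\in\mf a^2$.

Now let $G=A_4$ and $\nu\equiv\pm1\pmod{12}$. Then $f_i\in\mf a$ for $i\leq\nu$, and $f_{\nu+1}$ is a unit. By averaging, we can choose $Z$ with $\rho(Z)=\omega Z$, where $\omega$ is a primitive cube root of unity. Taking $\tau=\rho\sigma\rho^{-1}$ gives $g_i=\omega^{i-1}f_i$. By \eqref{Econst}, it is enough to show that $f_0\in\mf a^2$ or $f_2\in\mf a^2$.

From \eqref{Etwo} we get
$$f^{[2]}g+fg^{[2]}\in(2)+I\subseteq(\mf a^2,\ \mf aZ^{2\nu-1},\ Z^{3\nu}).$$
The coefficient of $Z^{N-2}$ on the left is $\sum_{i+j=N}\big(\binom i2+\binom j2\big)f_ig_j$. If $N\equiv2\pmod4$, then $\binom i2+\binom j2$ is odd exactly when $i$ and $j$ are even. So for such $N$, the sum
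$$S_N=\sum_{\substack{i+j=N,\ i<j\\ i,\,j\text{ even}}}(\omega^i+\omega^j)f_if_j$$
lies in $\mf a^2$ if $N\leq2\nu$, and in $\mf a$ if $N\leq3\nu+1$. Note that $\omega^i+\omega^j$ is a unit when $i\not\equiv j\pmod3$.

If $\nu\equiv1\pmod{12}$, then modulo $\mf a^2$ the sum $S_{\nu+1}$ is a unit times $f_0f_{\nu+1}$. So $f_0\in\mf a^2$.

If $\nu\equiv-1\pmod{12}$, then modulo $\mf a$ the sum $S_{2\nu+4}$ is a unit times $f_{\nu+1}f_{\nu+3}$, so $f_{\nu+3}\in\mf a$. It follows that modulo $\mf a^2$ the sum $S_{\nu+3}$ is a unit times $f_2f_{\nu+1}$. So $f_2\in\mf a^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Clearly (1) implies (2). Proposition \ref{Pobs} for $A=R/\mf m^{e+1}$ shows that (2) implies (3). Propositions \ref{Pexist} and \ref{Pcrit} show that (3) implies (1).
\end{proof}

\begin{corollary}\label{CKlein}
A local $(\ints/2)^2$-extension with smallest break $\nu$ lifts over $R$ if and only if $\nu=1$ or $e\geq2$.
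\end{corollary}

\begin{proof}
Necessity follows from Proposition \ref{Pobs}. Let $g_1,g_2,g_3$ be the involutions and let $\chi_i$ have kernel $\langle g_i\rangle$, numbered so that $\nu=\nu_{\chi_3}\leq\nu_{\chi_1}=\nu_{\chi_2}=:\nu'$. Put $n=(\nu+1)/2$. If $\nu=1$, take $(E_{g_1},E_{g_2},E_{g_3})=(1,\,1+2[w_{\chi_3}],\,1+2[w_{\chi_2}])$. If $e\geq2$, let $j\in\{n-1,n\}$ be odd and take $(1+\eta y^j,\,F_{j,w_{\chi_3}},\,F_{j,w_{\chi_2}})$. In both cases the degrees are at most $n$, $n$, and $\nu'+1-n$, which gives (b). Condition (c) holds for $\chi_2$ and $\chi_3$, by Lemma \ref{LL} and \eqref{EF}.
\end{proof}

\section{Proofs of Theorems \ref{Teight} and \ref{Taffine}}

In this section, we enlarge $R$ whenever necessary.

\subsection{Affine groups}\label{Saffine}
Let $G=\AGL_1(q)$ with $q=2^r\geq4$, so that $m=q-1$. The involutions of $G$ are the $g_i=\rho^ig_0\rho^{-i}$ for $i\in\ints/m$, and all nonzero characters have the same break $\nu$. The eigenvalues of $\rho$ on $P^\vee\otimes k$ are the conjugates of a generator of $\FF_q^\times$. Write them as $\zeta^j$ for $j\in J$, where $J\subseteq(\ints/m)^\times$ is a coset of $\langle2\rangle$.

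The additive maps $\phi\colon P^\vee\to k$ with $\phi(\rho\chi)=\zeta^j\phi(\chi)$ form a line if $j\in J$, and are zero otherwise. One such map is
$$\lambda_j(\chi)=\sum_{i\in\ints/m}\chi(g_i)\zeta^{ij}.$$
By Fourier inversion, the $\lambda_j$ span all additive maps $P^\vee\to k$. So $\lambda_j\neq0$ if and only if $j\in J$. Let $J_\nu$ be the set of odd integers $1\leq j\leq\nu$ whose class lies in $J$. By \eqref{Ew}, we have $\nu\in J_\nu$ and
$$w_\chi=\sum_{j\in J_\nu}\lambda_j(\chi)\,c_jy^j$$
with $c_j\in k$ and $c_\nu\ne0$. Every such tuple $(c_j)$ occurs.

Let $p_j(E)$ be the coefficient of $y^j$ in $L(E)$. If $E_{g_i}=E(\zeta^iy)$, then $p_j(E_\chi)=\lambda_j(\chi)p_j(E)$. By Lemma \ref{LL}(2), a lifting datum therefore amounts to a polynomial $E\in1+y\mf m[y]$ with
\begin{equation}\label{Eaffine}
\deg E\leq n:=2(\nu+1)/q,\qquad p_j(E)=2c_j\ \text{ for all }j\in J_\nu.
\end{equation}

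\begin{prop}\label{Pcong}
If the extension lifts to characteristic zero, then $n$ is an integer and $\nu\equiv-2^i\pmod{q-1}$ for some $i$.
\end{prop}

\begin{proof}
The integers $n_g$ of Proposition \ref{Pcrit} all equal $n$. Write $E=\sum_{i=0}^nf_iy^i$. For $\chi\neq0$, the polynomial $E_\chi$ is a product of $q/2$ factors $E(\zeta^iy)$, and $\nu=nq/2-1$. So, up to a power of $\zeta$, the coefficient of $y^\nu$ in $E_\chi$ has image $\lambda_{-1}(\chi)f_n^{q/2-1}f_{n-1}$ in $\mf n$. This image is nonzero, because $E_\chi^-=2w_\chi$. Hence $-1\in J=\nu\langle2\rangle$.
\end{proof}

\begin{prop}\label{Psmall}
If $\nu=q/2-1$, then the extension lifts to characteristic zero. If $q\geq16$ and $\nu\neq q/2-1$, then some local $G$-extension with break $\nu$ does not lift.
\end{prop}

\begin{proof}
If $\nu=q/2-1$, then $J=-\langle2\rangle$ and $J_\nu=\{\nu\}$. So $E=1+by$ with $b^\nu=2[c_\nu]$ solves \eqref{Eaffine}.

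For the second claim, Proposition \ref{Pcong} lets us assume that $J=-\langle2\rangle$ and that $n>1$ is an integer. Then $n\equiv2(\nu+1)\equiv2-2^i\pmod m$ for some $0\leq i<r$, so $n\geq q/2+1$.

We claim that $|J_\nu|>n$. Among any $2m$ consecutive integers, exactly $r$ are odd with class in $J$. As $\nu+1\geq mn/2$, we get $|J_\nu|\geq r\lfloor n/4\rfloor\geq r(n-3)/4$. For $r\geq5$ this exceeds $n$, since $n\geq2^{r-1}+1>3r$. For $r=4$, the set $J_\nu$ consists of the positive $j\leq8n-1$ congruent to $7$, $11$, $13$, or $29$ modulo $30$. The smallest values of $n$ in its four possible classes modulo $15$ are $9,13,15,16$, and these give $|J_\nu|=10,15,16,17$. Adding $15$ to $n$ adds $16$ to $|J_\nu|$. This proves the claim.

The $p_j$ are universal polynomials over $\FF_2$, without constant term, in the coefficients $f_1,\dots,f_n$ of $E$. By the claim, $\Psi((p_j)_{j\in J_\nu})=0$ for some nonzero polynomial $\Psi$. Let $\Psi_0$ be its lowest homogeneous part, of degree $h$.

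Suppose that \eqref{Eaffine} has a solution over some $R$. A uniformizer of $R$ gives an isomorphism of $k$-algebras $\mf n\cong\varpi k[[\varpi]]/(\varpi^{e+1})$. Lift the images of the $f_i$ and of $2$ to elements $\tilde f_i$ and $\epsilon$ of $\varpi k[[\varpi]]$. Then $\epsilon$ has order $e$, and $p_j(\tilde f)\equiv\epsilon c_j\pmod{\epsilon\varpi}$ for $j\in J_\nu$. So $0=\Psi(p(\tilde f))\equiv\epsilon^h\Psi_0(c)\pmod{\epsilon^h\varpi}$, whence $\Psi_0(c)=0$. Any tuple $c$ with $c_\nu\Psi_0(c)\neq0$ thus gives an extension that does not lift.
\end{proof}

\subsection{The base cases}

\begin{lemma}\label{Lbase7}
Every local $\AGL_1(8)$-extension with break $19$ lifts to characteristic zero.
\end{lemma}

\begin{proof}
Here $n=5$, $J=\{3,5,6\}$, and $J_\nu=\{3,5,13,17,19\}$. Put $\beta=[c_{17}/c_{19}]$. Choose $\alpha\in R$ with $v(\alpha)<1/3$ and $\ol\alpha^2=\ol\beta^3+c_{13}/c_{19}$, and then $h\in\mf m$ with $\alpha^3h^7=2[c_{19}]$. Set
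$$K=1+\alpha hy+\alpha^3h^3y^3,\qquad A=1+\beta hy^2+hy^4,\qquad\epsilon=\alpha^3h^4.$$
Then $E_0=AK-\epsilon y^7$ has degree at most $5$. We have $L(A)=0$ and $L(K)=1-1/K$. Since $\epsilon^2\in2\mf m$, it follows that
$$L(E_0)=L(K)+y\frac{d}{dy}\Big(\frac{\epsilon y^7}{AK}\Big)=L(K)+\frac{\epsilon y^7}{AK^2}.$$
The identity $(1+u+u^3)(1+u+u^2+u^4)=1+u^7$ in $\FF_2[u]$ shows that no exponent of $L(K)$ has its class in $J$. As $\epsilon h^4\in2\mf m$, we need $1/(AK^2)$ only modulo $(2,h^4)$. There it equals $(1+u+u^2+u^3)(1+\alpha^2h^2y^2)$, with $u=A-1$. Hence the terms of $L(E_0)$ whose exponents have class in $J$ are
$$\epsilon h^3\big((\beta^3+\alpha^2)y^{13}+\beta y^{17}+y^{19}\big)=2(c_{13}y^{13}+c_{17}y^{17}+c_{19}y^{19}).$$
So $E=E_0+2[c_3]y^3+2[c_5]y^5$ solves \eqref{Eaffine}.
\end{proof}

Next, let $G=A_4\times\langle\tau\rangle$ with $\tau$ of order $2$. Let $g_0,g_1,g_2\in A_4$ be as in \S\ref{Sconstr}. Let $\chi$ and $\psi$ be the characters of $P$ with kernels $\langle g_0,\tau\rangle$ and $\langle g_0,g_1\rangle$. They generate $P^\vee$ over $\FF_2[\rho]$. By \eqref{Ew}, the exponents of $w_\chi$ are prime to $6$, and those of $w_\psi$ are congruent to $3$ modulo $6$.

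\begin{lemma}\label{Lbase3}
A local $(A_4\times\ints/2)$-extension with $(\nu_\chi,\nu_\psi)\in\{(5,3),(7,3),(7,9)\}$ lifts to characteristic zero.
\end{lemma}

\begin{proof}
Write $w_\chi=c_1y+c_5y^5+c_7y^7$ and $w_\psi=c_3y^3+c_9y^9$. We take $E_{g_i}=A(\zeta^iy)$, $E_{\tau g_i}=B(\zeta^iy)$, and $E_\tau=C$, where $C$ is a polynomial in $y^3$. The degrees of $(A,B,C)$ will be at most $(2,1,0)$, $(3,1,0)$, and $(2,2,3)$ in the three cases. This gives (b), because $E_\chi$, $E_\psi$, and $E_{\chi+\psi}$ have degrees
$$2\deg A+2\deg B,\qquad3\deg B+\deg C,\qquad2\deg A+\deg B+\deg C.$$
Let $1+f_1y+\dots+f_4y^4$ be the image of $AB$ in $1+y\mf n[y]$. Condition (c) for $\chi$ follows from
\begin{equation}\label{Equartic}
f_1=2c_1,\qquad f_2f_3=2c_5,\qquad f_3f_4=2c_7.
\end{equation}
Indeed, if $f_1=2c_1$, then the coefficients of $y$, $y^5$, $y^7$ in $L(E_\chi)=\Pi L(AB)$ are $f_1$, $f_2f_3$, $f_3f_4+f_2^2f_3$, and Lemma \ref{LL}(2) applies.

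Suppose that $\nu_\psi=3$. Take $C=1$ and $B=1-by$ with $b^3=2[c_3]$. Then $E_\psi=1-b^3y^3$ satisfies (c). Let $h$ be a solution of
$$h^2+(b^3+2[c_1]b^2)h+2[c_5]b+2[c_7]/b=0.$$
The Newton polygon gives $v(h)=1/3$ if $\nu_\chi=7$, and $v(h)=2/3$ if $\nu_\chi=5$. The polynomial
$$1+2[c_1]y+(2[c_5]/h)y^2+hy^3+(2[c_7]/h)y^4\in1+y\mf m[y]$$
satisfies \eqref{Equartic} and vanishes at $1/b$. We let $A$ be its quotient by $B$.

Suppose that $(\nu_\chi,\nu_\psi)=(7,9)$. Put $\kappa=[c_7/c_9]$. Choose $\alpha\in R$ with $v(\alpha)<1$ and $\ol\alpha^2=\ol\kappa+c_5/c_7$, and then $h\in\mf m$ with $\alpha h^5=2[c_9]$. Put $u=\alpha^3h^3-3\alpha h^2$, and take
$$A=1+(\alpha h+2[c_1])y+(h+\kappa h^2)y^2,\quad B=1+\alpha hy+hy^2,\quad C=1+(u+2[c_3])y^3.$$
In $\mf n$ we have $f_1=2c_1$, $f_2=(\kappa+\alpha^2)h^2$, $f_3=\kappa\alpha h^3$, and $f_4=h^2+\kappa h^3$, so \eqref{Equartic} holds. Finally, $E_\psi=C\cdot(1+uy^3+h^3y^6)$ has odd part $2c_3y^3+uh^3y^9=2w_\psi$ in $\mf n[y]$.
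\end{proof}

The last base case is known (see \cite{Ya}, \cite{Pa3}), and the additive choice of branch points below goes back to \cite{Ma}. We give the short proof in our language.

\begin{lemma}\label{Lbase1}
A local $(\ints/2)^3$-extension whose only break is $3$ lifts to characteristic zero.
\end{lemma}

\begin{proof}
Take dual bases $(g_i)$ and $(\chi_i)$ of $P$ and $P^\vee$, and write $w_{\chi_i}=c_iy+b_iy^3$. The entries of $b=(b_1,b_2,b_3)$ are independent over $\FF_2$. So the Moore determinant $\Delta=\det(b^{1/2},b,b^2)$ is nonzero, where powers of vectors are taken entrywise. The cross product $\ell=\Delta^{-1/3}(b^{1/2}\times b)$ satisfies $\ell\times\ell^2=b$.

View $\ell$ as the homomorphism $P\to k$ with $\ell(g_i)=\ell_i$. Then $\sum_{\chi_i(g)=1}\ell(g)=0$ and $\sum_{\chi_i(g)=1}\ell(g)^3=(\ell\times\ell^2)_i=b_i$. Start from $E_g=1+\sqrt[3]2\,[\ell(g)]y$, and add $2[c_i]y$ to $E_{g_i}$ for each $i$. By Lemma \ref{LL}, the result is a lifting datum.
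\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{Teight}]
Suppose that the extension lifts. A nontrivial element of $\langle\rho\rangle$ acts linearly in a suitable coordinate $Z$, so it has exactly one fixed point on the open disc. If it centralized $P$, then $P$ would fix this point. This is impossible, since stabilizers in characteristic zero are cyclic. So $\langle\rho\rangle$ embeds in $\mathrm{GL}_3(\FF_2)$, whence $m\in\{1,3,7\}$ and $G$ is one of the three groups listed.

The characters with break at most a given number form a subspace. So the seven numbers $\nu_\chi$ with $\chi\neq0$ consist of $\nu$ once, some $\nu'\geq\nu$ twice, and some $\nu''\geq\nu'$ four times. Summing the equalities in Proposition \ref{Pcrit} gives
$$4\sum_gn_g=(\nu+1)+2(\nu'+1)+4(\nu''+1).$$
As $\nu'$ is odd, $\nu\equiv3\pmod4$. If $m=7$, then also $\nu\equiv3,5,6\pmod7$ by Proposition \ref{Pcong}. This proves necessity.

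We prove sufficiency by induction on $\sum_\chi\nu_\chi$, for all $k$ simultaneously. Proposition \ref{Psmall} (with $q=8$ and $\nu=3$) and Lemmas \ref{Lbase7}, \ref{Lbase3}, and \ref{Lbase1} are the base cases. In every other case, Proposition \ref{Psplit} applies with one of the following choices, where $\chi$ and $\psi$ are as in Lemma \ref{Lbase3}.
\begin{itemize}
\item If $\nu\geq4m-1$, take $Q=0$ and $l=4$.
\item If $m=3$, $\nu_\psi=3$, and $\nu_\chi\geq11$, take $Q=\langle\psi\rangle$ and $l=2$.
\item If $m=3$, $\nu_\chi=7$, and $\nu_\psi\geq15$, take $Q=\langle\chi,\rho\chi\rangle$ and $l=2$.
\end{itemize}

Consider the geometric generic fiber of the resulting family. Above $t=\infty$ the action is tame. Above $t^m=\varpi$, the stabilizer is $\ints/2$, or $(\ints/2)^2$, or $(\ints/2)^3$ with only break $3$. These local actions lift by Remark \ref{Rcyclic}, Corollary \ref{CKlein}, and Lemma \ref{Lbase1}. Above $t=0$ there are two possibilities. If $\nu=4m-1$, the stabilizer is $(\ints/2)^2$ or is cyclic of order $m$ or $2m$, so the action lifts. Otherwise the stabilizer is $G$ and the smallest break is $\nu$ or $\nu-4m$. Then the congruence conditions still hold, and the action lifts by induction.

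By the local-global principle, the geometric generic fiber lifts. The genus of $Y$ is $\sum_{\chi\neq0}(\nu_\chi-1)/2\geq7$, so Lemma \ref{Lclosed} shows that $(Y,G)$ lifts, and hence so does the local extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Taffine}]
Use Theorem \ref{Tmain} for $q=4$, Theorem \ref{Teight} for $q=8$, and Proposition \ref{Psmall} for $q\geq16$.
\end{proof}

\begin{remark}
For $G=\AGL_1(8)$, the Bertin obstruction (\cite{Be}, \cite{CGH}) vanishes whenever $\nu\equiv3\pmod4$. Indeed, on the union of $G/\langle\rho\rangle$ and $(\nu+1)/4$ copies of $G/\langle g_0\rangle$, each $g\neq1$ has exactly $\mathrm{ord}_z(g(z)-z)$ fixed points. So that obstruction does not detect the failure of lifting for $\nu\equiv11,15,23\pmod{28}$.
\end{remark}

\begin{question}
Over which rings do the extensions in Theorem \ref{Teight} lift? Our use of Lemma \ref{Lclosed} gives no information on this. For $q\geq16$, does every $\nu$ allowed by Proposition \ref{Pcong} occur as the break of at least one liftable $\AGL_1(q)$-extension?
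\end{question}

\end{document}
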